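\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title{A sharp Hurwitz bound in characteristic $p>0$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any group of automorphisms of a curve of genus $g\geq 2$ in characteristic $p>0$. We show that the failure of the Hurwitz bound for $G$ is controlled by the failure of the Hasse-Arf theorem for its inertia groups: if the last upper ramification jump at every point has denominator at most $n$, then $|G|\leq 84\,n^3(g-1)$. When the largest denominator is prime to $p$ or a power of $p$, the exponent $3$ drops to $2$. Otherwise we give a sharp inequality, in which equality characterizes the covers ramified like the Hermitian curve. In particular, $|G|\leq 84\,d^3(g-1)$ whenever $G$ has a faithful representation of degree $d$ in characteristic different from $p$. The main step is an inequality satisfied at every jump by the ramification filtration of any finite group acting on $k((x))$.
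\end{abstract}

\section{Introduction.}

\textit{Setting.} Let $C$ be a smooth connected projective curve of genus $g\geq2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $G\subset\Aut_k(C)$. If $C\to C/G$ is tame, Hurwitz's argument gives $|G|\leq84(g-1)$. For wild covers, the quotient $|G|/(g-1)$ is unbounded. Stichtenoth \cite{St} proves $|G|\leq16g^4$ for every curve but the Hermitian ones, and Henn \cite{Hn} lists the curves with $|G|\geq 8g^3$. Smaller exponents are known under hypotheses on the $p$-rank (see \cite{Na}, \cite{GK}, \cite{Ta}, \cite{KT}). For solvable groups, see \cite{So}, where irreducible representations of wild inertia also enter the local estimates. The $p$-groups with $|G|/g>2p/(p-1)$ are the ``big actions'' of Lehr, Matignon and Rocher (\cite{LM}, \cite{MR}).

A bound of the shape $|G|\leq c\,g^{\alpha}$ with $\alpha>1$ plays a different role from that of Hurwitz. Indeed, $|G|/(g-1)$ is unchanged when $G$ is lifted to a characteristic \'etale cover of $C$, while $g$ grows indefinitely. Hurwitz's theorem bounds this quotient, which depends only on $C/G$ and on the local extensions. We solve the same problem for arbitrary wild ramification.

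\medskip
\textit{Motivation and outline of the paper.} A big action is never abelian (\cite{MR}, Cor.~2.8). One reason is that it has an upper ramification jump strictly between $1$ and $2$, which the Hasse-Arf theorem forbids for abelian groups. This suggests measuring an arbitrary action by the denominators of its upper jumps. It turns out that the last jump at each point suffices. If $n$ is the largest denominator of these last jumps, we prove
$$|G|\leq 84\,n^3\,(g-1),$$
with no hypothesis on $p$, on $C$ or on $G$. The bound involves neither the orders of the inertia groups nor their other jumps. For $n=1$, it is Hurwitz's bound, now valid for wild covers. The classification of finite simple groups is not used.

Section 2 contains the precise statement (Theorem 2.3), with its sharp form and its case of equality. The difficulty is that the Hurwitz formula expresses $(2g-2)/|G|$ as a difference of terms whose denominators are as large as the inertia groups, so that cancellation has to be excluded. In section 3, we exclude it by an inequality on ramification filtrations (Theorem 3.1), obtained from Laumon's local Fourier transform. Section 4 proves the bound and section 5 treats equality. In section 6, we deduce linear bounds depending only on the abstract group $G$, and a genus bound for curves with separated variables. The last section explains what the local inequality says about big actions.

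\medskip
\textit{Notation and preliminary remarks.} We use \cite{Se} for ramification theory. Let $L/K$ be a finite wildly ramified Galois extension of $K=k((x))$, with group $I$ and lower ramification groups $I_i$. Put $Q:=I_1$, $c:=[I:Q]$ and $e:=|I|$. Let $t\geq1$ be the largest integer with $I_t\neq1$, and put
$$Z:=I_t,\qquad z:=|Z|,\qquad S:=\sum_{i=1}^{t}|I_i|.$$
The group $Z$ is elementary abelian and central in $Q$, and $t$ is prime to $p$. The last upper jump is
$$u=\frac Se=\frac an,\qquad \gcd(a,n)=1.$$
We always write $n=Pm$, where $P$ is a power of $p$ and $m$ is prime to $p$. For a representation $V$ of $I$ in characteristic $0$, the Swan conductor
$$\Sw(V)=\sum_{i\geq1}\frac{|I_i|}{e}\,\dim (V/V^{I_i})$$
is an integer (\cite{Se}, Chap.~VI).

\section{The denominator of an action.}

\begin{defi}
The denominator of $(C,G)$ is the largest of the denominators of the last upper jumps at the wild branch points of $C\to C/G$. It is $1$ if the cover is tame.
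\end{defi}

Let $q\geq3$ be a power of $p$. The Hermitian curve $H_q:\ Y^q+Y=X^{q+1}$ has genus $q(q-1)/2$ and automorphism group $PGU_3(q)$, of order $q^3(q^3+1)(q^2-1)$. The quotient map has a single wild branch point, at which
\begin{equation}\label{herm}
c=q^2-1,\qquad |I_1|=q^3,\qquad |I_2|=\dots=|I_{q+1}|=q,\qquad t=q+1
\end{equation}
(see \cite{GSX}). Hence $u=1/(q(q-1))$, so that $P=q$ and $m=q-1$.

\begin{defi}
The pair $(C,G)$ is of Hermitian type if, for some $q\geq3$, one can identify $C/G$ with $H_q/PGU_3(q)$ so that the two covers induce the same extension of the completed local field at every point. Equivalently, the compositum of $k(C)$ and $k(H_q)$ is then unramified over both.
\end{defi}

For each $q$, there are such pairs of arbitrarily large genus: lift $PGU_3(q)$ to the maximal abelian \'etale cover of $H_q$ of a given exponent prime to $p$.

\begin{theorem}\label{main}
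Let $C$ have genus $g\geq2$, let $G\subset\Aut_k(C)$, and let $n=Pm$ be the denominator of $(C,G)$. Then $|G|\leq84\,n^3(g-1)$. More precisely:
\begin{enumerate}
\item If $P=1$ or $m=1$, then $|G|\leq84\,n^2(g-1)$.
\item If $P>1$ and $m>1$, then
\begin{equation}\label{sharp}
|G|\leq 2\,n^2(n+1)\,\frac{(P+1)(m+1)}{(P-1)(m-1)}\,(g-1),
\end{equation}
with equality if and only if $(C,G)$ is of Hermitian type.
\item If $|G|>84\,n^2(g-1)$, then $C/G\simeq\p^1_k$ and there are exactly two branch points. One is wild, with last upper jump $a/n$ and with $z=m+1$. The other is tame, of index $(n+1)/a$.
\end{enumerate}
\end{theorem}

In the second case, $P$ and $m$ are distinct integers greater than $1$. So $n\geq 6$, the fraction in \eqref{sharp} is at most $6$, and \eqref{sharp} gives $|G|\leq14\,n^3(g-1)$. It is therefore enough to prove the three numbered assertions.

\begin{remark}
\begin{enumerate}
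\item The exponent $2$ in the first assertion is optimal for every $p$. The stabilizer in $PGU_3(q)$ of a line through $q+1$ points of $H_q(\F_{q^2})$ has order $q(q^2-1)(q+1)$. Its wild inertia groups have order $q$, with $t=q+1$ and $c=q^2-1$. Thus $n=q-1$ and $|G|>2n^2(g-1)$.
\item The third assertion accounts for the numerical data of the other Deligne-Lusztig curves (cf. \cite{Lt}). For the Suzuki curve, $q=2q_0^2$, $n=q_0(q-1)$, $a=q_0+1$, and the tame index is $q-2q_0+1$. For the Ree curve, $q=3q_0^2$, $n=q(q-1)$, $a=q+3q_0+1$, and the tame index is $q-3q_0+1$. In both cases $z=q$.
\end{enumerate}
\end{remark}

We end this section with the group-theoretic meaning of $P$ and $m$.

\begin{lemma}\label{basic}
Let $L/K$ be as in section 1.
\begin{enumerate}
\item We have $S\equiv t \pmod c$ and $m=c/\gcd(c,t)$.
\item The orbits of $I$ on the nontrivial characters of $Z$ have length $m$. In particular, $z\equiv1\pmod m$.
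\item An irreducible complex representation of $Q$ which is nontrivial on $Z$ has degree divisible by $P$. In particular, $S\geq|Q|\geq zP^2$.
\item Either $S=t+1$, or $(t+1)/S\leq2/3$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:}
\begin{enumerate}
\item For $i\geq1$, the group $I_i/I_{i+1}$ embeds in $k$, and $I/Q$ acts on it through the $i$-th power of a faithful character $I/Q\to k^*$ (\cite{Se}, IV, Prop.~9). So $c$ divides $i(|I_i|-|I_{i+1}|)$. The sum of these integers for $1\leq i\leq t$ is $S-t$. As $u=S/(c|Q|)$, we get $m=c/\gcd(c,S)=c/\gcd(c,t)$.
\item By the first point, $I$ acts on $Z$ through the scalars $\mu_m$ of a vector space over $\F_p(\mu_m)$. The same holds for the dual of $Z$.
\item If the degree is $d$, the Swan conductor over $L^Q$ is $dcu$. It is an integer, so $P$ divides $d$. Moreover $d^2\leq[Q:Z]$, since $Z$ is central.
\item If $t=1$, then $S=|Q|$ is either $2$ or at least $3$. If $t\geq2$, use $S\geq tz$ and note that $t\geq3$ when $z=2$. $\square$
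\end{enumerate}

\section{An inequality for ramification filtrations.}

\begin{theorem}\label{local}
Let $I$ be the group of a finite Galois extension of $k((x))$. Let $\tau\geq1$ be any lower jump, and let $P_\tau$ be the $p$-part of the denominator of the corresponding upper jump. Then
$$\tau\,|I_\tau|\,P_\tau\leq\sum_{i=1}^{\tau}|I_i|.$$
For the last jump, this reads $t\,z\,P\leq S$.
\end{theorem}

The filtration \eqref{herm} gives equality. We shall need the exact constant in section 4.

The proof requires a lemma and a proposition on $\ell$-adic representations, where $\ell\neq p$. Let $V$ be a continuous finite-dimensional $\overline{\mathbb Q}_\ell$-representation of the absolute Galois group of $K$. For its slopes and its Swan conductor, we refer to \cite{Ka2}, Chap.~1. Put
$$\Delta(V):=\dim(V)\,\Sw(V)-\Sw(\End V).$$
We identify the local fields of $\Gm$ at $0$ and at $\infty$ with $K$, and we use the following results.
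\begin{itemize}
\item[(a)] The representation $V$ is the local monodromy at $0$ of a lisse sheaf $\mathcal F$ on $\Gm$ which is tame at $\infty$ (Katz-Gabber, \cite{Ka1}, 1.5).
\item[(b)] Laumon's local Fourier transform $\Phi=\mathcal F^{(0,\infty')}$ is an exact equivalence from all representations to those whose slopes are $<1$. It satisfies $\dim\Phi V=\dim V+\Sw V$ and $\Sw\Phi V=\Sw V$ (\cite{La}, 2.4.3). It therefore changes a slope $\lambda$ into $\lambda/(1+\lambda)$.
\item[(c)] Let $\iota:\Gm\to\A^1$ be the inclusion and let $\mathcal F$ be as in (a). On $\Gm$, the Fourier transform $FT_\psi(\iota_!\mathcal F[1])$ is $\mathcal G[1]$, where $\mathcal G$ is lisse with local monodromy $\Phi V$ at $\infty$ (stationary phase, \cite{La}, 2.3 and 2.4).
\item[(d)] Up to Tate twists, $FT_{\psi^{-1}}$ is inverse to $FT_\psi$, Verdier duality exchanges these two functors, and
$$R\Gamma_c(\A^1,A\otimes B)\simeq R\Gamma_c(\A^1,FT_\psi A\otimes FT_{\psi^{-1}}B)$$
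(\cite{La}, 1.2.2 and 1.3.2).
\end{itemize}

The next lemma is a local form of Katz's theorem that the Fourier transform preserves the index of rigidity (\cite{Ka3}, Chap.~3).

\begin{lemma}\label{fourier}
If all the slopes of $V$ are positive, then $\Delta(\Phi V)=\Delta(V)$.
\end{lemma}

\noindent\textbf{Proof:} Put $s:=\Sw V$, $A:=\iota_!\mathcal F[1]$ and $B:=\iota_!\mathcal F^\vee[1]$, and let $\hat A:=FT_\psi A$ and $\hat B:=FT_{\psi^{-1}}B$. Since $V$ is totally wild, $\iota_!\mathcal F^\vee=R\iota_*\mathcal F^\vee$. So $B$ is dual to $A$, and $\hat B$ restricts to $\mathcal G^\vee[1]$ on $\Gm$.

By the Grothendieck-Ogg-Shafarevich formula, a lisse sheaf on $\Gm$ has Euler characteristic $-\Sw_0-\Sw_\infty$. The stalk of $\hat A$ at $0$ is $R\Gamma_c(\A^1,A)[1]$, so it has Euler characteristic $-s$. The same holds for $\hat B$. As the stalk of $A$ at $0$ vanishes, Fourier inversion gives
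$$0=\chi_c(\A^1,\hat A)=\Sw_0\mathcal G+\Sw_\infty\mathcal G-s=\Sw_0\mathcal G.$$
Thus $\mathcal G$ is tame at $0$. Taking Euler characteristics in (d), we obtain
$$-\Sw(\End V)=-\Sw(\End\Phi V)+s^2.$$
Together with (b), this proves the lemma. $\square$

\medskip
For irreducible representations over a local field with finite residue field, the following estimate is contained in the work of Bushnell and Henniart (\cite{BH}, proof of the Lemma in 2.3). They derive it from the conductor formula of \cite{BHK} and the Langlands correspondence. We give a geometric proof, valid over $k$. The idea of lowering the dimension by means of Laumon's transform appears in \cite{He}.

\begin{proposition}\label{end}
If $V$ has dimension $d$ and all its slopes are equal to $u=a/n>0$, with $\gcd(a,n)=1$, then $\Delta(V)\leq d^2u/n$.
\end{proposition}

\noindent\textbf{Proof:} Since $s:=\Sw V=du$ is an integer, $d=n\mu$ and $s=a\mu$ for some integer $\mu$. Choose $h\geq1$ prime to $p$ such that $hn\equiv1\pmod a$, and write $hn=1+\nu a$.

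Let $W$ be obtained by inducing $V$ from $k((x))$ to $k((x^h))$. It has dimension $hd$, Swan conductor $s$ and the single slope $a/(1+\nu a)$. Its restriction to $k((x))$ is the sum of the conjugates $V_\zeta$ of $V$ under $x\mapsto\zeta x$, $\zeta\in\mu_h$, and restriction multiplies Swan conductors by $h$. The slopes of $V_\zeta\otimes V_{\zeta'}^\vee$ are at most $u$, so
$$\Sw(\End W)=\frac1h\sum_{\zeta,\zeta'}\Sw(V_\zeta\otimes V_{\zeta'}^\vee)\leq\Sw(\End V)+(h-1)\,ds.$$
Hence $\Delta(V)\leq\Delta(W)$.

Identify $k((x^h))$ with $K$ and put $W_\nu:=W$. By (b), there are representations $W_i$, for $0\leq i<\nu$, with the single slope $a/(1+ia)$ and Swan conductor $a\mu$, such that $W_{i+1}\simeq\Phi W_i$. Since $\dim W_0=\mu$, Lemma \ref{fourier} gives
$$\Delta(W)=\Delta(W_0)\leq a\mu^2=d^2u/n.\qquad\square$$

\noindent\textbf{Proof of Theorem \ref{local}:} The lower ramification groups of $I/I_{\tau+1}$ are the groups $I_i/I_{\tau+1}$ for $i\leq\tau+1$ (\cite{Se}, IV, Cor.\ to Prop.~3). So we may assume $\tau=t$.

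Let $V$ be an irreducible representation of $I$ which is nontrivial on $Z$, with degree $d$ and character $\xi$, viewed as complex-valued. As $Z$ is normal in $I$, $V^Z=0$, so $V$ has the single slope $u$. By Clifford's theorem and Lemma \ref{basic}.2, the restriction of $V$ to $Z$ consists of $m$ characters, each with multiplicity $d/m$. For $1\leq i\leq t$, it follows that
$$|I_i|\,\dim\End_{I_i}V=\sum_{\sigma\in I_i}|\xi(\sigma)|^2\geq\sum_{\sigma\in Z}|\xi(\sigma)|^2=\frac{z\,d^2}{m}.$$
The definition of the Swan conductor and Proposition \ref{end} then give
$$\frac{t\,z\,d^2}{e\,m}\leq\sum_{i=1}^t\frac{|I_i|}{e}\dim\End_{I_i}V=\Delta(V)\leq\frac{d^2S}{e\,n}.$$
This is $tzP\leq S$. $\square$

\medskip
Theorem \ref{local} is trivial when $P=1$. In one such situation we need a substitute.

\begin{lemma}\label{pdiv}
Assume that $P=1$ and that $p$ divides $a$. Put $D:=S/z-t$. Then $(p-1)\,t\leq p^2D$.
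\end{lemma}

\noindent\textbf{Proof:} Write $L^Q=k((y))$, $M:=L^Z$ and $\Gamma:=Q/Z$, and let $v$ be the normalized valuation of $M$. The different of $M/k((y))$ has exponent $|\Gamma|-1+D$. This has two consequences. First, there is $\theta\in M$ with trace $1$ and $v(\theta)\geq-D$. Second, the derivation $\partial:=y\,d/dy$ of $M$ satisfies $v(\partial h)\geq v(h)-D$, with equality when $p\nmid v(h)$. This derivation commutes with $\Gamma$, and $\partial^p=\partial$.

Choose a subextension of $L/M$ of degree $p$, with equation $W^p-W=f$ and $v(f)=-t$. Put $\beta:=\partial f$. Then
$$\partial^{p-1}\beta=\beta\qquad\mbox{and}\qquad v(\beta)=-t-D=-|\Gamma|\,cu,$$
where $cu=ca/m$ is an integer divisible by $p$. Since $Z$ is central in $Q$, the Artin-Schreier class of $f$ is fixed by $\Gamma$. So, for $\sigma\in\Gamma$, we have $\sigma f-f=h^p-h$ with $v(h)\geq-t/p$, and $\sigma\beta-\beta=-\partial h$. The element $\beta_0:=\Tr(\theta\beta)\in k((y))$ therefore satisfies
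$$v(\beta_0-\beta)=v\Big(\sum_{\sigma\in\Gamma}\sigma(\theta)\,(\sigma\beta-\beta)\Big)\geq-\frac tp-2D.$$

Suppose that $(p-1)t>p^2D$. Then $v(\beta_0-\beta)>v(\beta)+(p-1)D$, so $v(\partial^{p-1}(\beta-\beta_0))>v(\beta)$. Also $v(\beta_0)=v(\beta)$, so the leading exponent of $\beta_0$ as a series in $y$ is $-cu$. As $p$ divides this exponent, $v(\partial^{p-1}\beta_0)>v(\beta)$. These two inequalities contradict $\partial^{p-1}\beta=\beta$. $\square$

\section{Proof of the bound.}

We prove Theorem \ref{main}, except for the case of equality. Put $\chi:=(2g-2)/|G|>0$.

\begin{enumerate}
\item \emph{Reduction to one wild branch point and at most one tame one.}\\
This step is classical (cf. \cite{St}). The Hurwitz formula reads $\chi=2g_{C/G}-2+\sum\delta$, with one term for each branch point. A tame point of index $r$ has $\delta=1-1/r$. A wild point has $\delta=1+\varepsilon$, where
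$$\varepsilon=\frac{S-t-1}{e}=u\Big(1-\frac{t+1}{S}\Big).$$
By Lemma \ref{basic}.4, either $\varepsilon=0$ or $\varepsilon\geq1/(3n)$.

If the cover is tame, then $\chi\geq1/42$. If $g_{C/G}\geq1$, then $\chi\geq1/2$. Suppose that the cover is wild and that $C/G\simeq\p^1_k$. With at least four branch points, or with three of which at least two are wild, $\chi\geq1/2$. With one wild and two tame points, either $\chi\geq1/6$, or both tame indices are $2$ and $\chi=\varepsilon$. With two wild points and no other, $\chi=\varepsilon+\varepsilon'$. In all these cases
$$\chi\geq\min\Big\{\frac1{42},\frac1{3n}\Big\}.$$
This gives $|G|\leq84n^2(g-1)$ and, when $P>1$ and $m>1$, strict inequality in \eqref{sharp}.

\item \emph{Two lower bounds for $\chi$.}\\
We may now assume that $C/G\simeq\p^1_k$, with a single wild point and a tame point of index $r$. We put $r:=1$ if there is no tame branch point. Then $\chi=\varepsilon-1/r$. In particular $u>1/r$, so $j:=ar-n$ is a positive integer, and
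\begin{equation}\label{chi}
\chi=u\Big(\frac{j}{n+j}-\frac{t+1}{S}\Big).
\end{equation}
Theorem \ref{local} and Lemma \ref{basic}.3 give
\begin{equation}\label{first}
\chi\geq u\Big(\frac j{n+j}-\frac{P+1}{zP^2}\Big).
\end{equation}

For the second bound, consider the positive integer
$$\kappa:=re\chi=r(S-t-1)-e.$$
By Lemma \ref{basic}.1, $c$ divides $\kappa+r$. Put $b:=a\kappa$. As $m$ divides both $c$ and $n$, we have
\begin{equation}\label{cong}
b+j\equiv0\pmod m.
\end{equation}
Now $\chi=(\chi+1/e)\,\kappa/(\kappa+r)$ and $1/e=u/S$. So \eqref{chi} and Theorem \ref{local} give
\begin{equation}\label{second}
\chi=u\Big(\frac j{n+j}-\frac tS\Big)\frac{b}{n+j+b}\geq u\Big(\frac j{n+j}-\frac1{zP}\Big)\frac b{n+j+b}.
\end{equation}
Below we use $u\geq1/n$, and the fact that either $z=m+1$ or $z\geq2m+1$.

\item \emph{If $P=1$, then $\chi\geq1/(32n^2)$.}\\
Here $m=n$. If $j\geq3n$, then \eqref{chi} and Lemma \ref{basic}.4 give $\chi\geq u/12$.

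Suppose that $j<3n$ and $(j,z)\neq(1,n+1)$. We have
$$\frac j{n+j}-\frac1z\geq\frac{j}{4(n+j)}.$$
Indeed, the left-hand side is at least $\frac{n(j-1)}{(n+1)(n+j)}$ if $j\geq2$, and at least $\frac{n}{(n+1)(2n+1)}$ if $j=1$. By \eqref{second},
$$\chi\geq\frac{jb}{4n\,(n+j)(n+j+b)}.$$
If $j<n$, we use $j+b\geq n$, which follows from \eqref{cong}. It gives $jb\geq(j+b)/2\geq(n+j+b)/4$. If $n\leq j<3n$, we use $j/(n+j)\geq1/2$ and $b/(n+j+b)\geq1/(4n)$. Either way $\chi\geq1/(32n^2)$.

There remains the case $j=1$, $z=n+1$. Then $ar=z$ is a power of $p$, so $r=1$ and $a=z$. Lemma \ref{pdiv} applies and gives $t+D\leq(p+3)D\leq(n+4)D$. Since $e=S/u=n(t+D)$, we have
$$\chi=u-1-\frac{t+1}e=\frac{D-1}{n(t+D)}.$$
Thus $D\geq2$ and $\chi\geq1/(2n(n+4))\geq1/(10n^2)$.

\item \emph{If $P>1$ and $(j,z)\neq(1,m+1)$, then $\chi\geq1/(4n(n+1))$.}\\
We have $(P+1)/(zP^2)\leq3/(2zP)$. If $j\geq2$, then $zP\geq n+2$, and \eqref{first} gives $\chi\geq u/(2(n+2))$. If $j=1$, then $zP\geq2n+2$, and \eqref{first} gives $\chi\geq u/(4(n+1))$. So $|G|\leq16n^2(g-1)$, and \eqref{sharp} is strict if $m>1$.

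\item \emph{If $P>1$, $j=1$, $z=m+1$ and $m=1$, then $\chi\geq1/(24n^2)$.}\\
Here $z=2$, and $n=P$ is a power of $2$. If $n=2$, then \eqref{second} gives $\chi\geq\frac12\cdot\frac1{12}\cdot\frac14=\frac1{96}$. If $n\geq4$, then \eqref{first} gives
$$\chi\geq\frac{n^2-2n-1}{2n^3(n+1)}\geq\frac7{40\,n^2}.$$

\item \emph{The case $P>1$, $j=1$, $z=m+1$ and $m>1$.}\\
By \eqref{cong}, $b\geq m-1$. Since $zP=n+P$, inequality \eqref{second} becomes
\begin{equation}\label{last}
\chi\geq\frac an\cdot\frac{P-1}{(n+1)(n+P)}\cdot\frac{m-1}{n+m}=\frac{a}{n^2(n+1)}\cdot\frac{(P-1)(m-1)}{(P+1)(m+1)}.
\end{equation}
As $a\geq1$, this proves \eqref{sharp}.

This is the only case in which $|G|>84n^2(g-1)$ is possible. Here $ar=n+1$, so \eqref{last} gives $\chi\geq1/(6n^2r)$. Hence $|G|>84n^2(g-1)$ forces $r>1$, and the third assertion follows. $\square$
\end{enumerate}

\section{The case of equality.}

A pair of Hermitian type has the same $\chi$ and the same denominator as $(H_q,PGU_3(q))$. For $P=q$, $m=q-1$ and $g-1=(q-2)(q+1)/2$, the right-hand side of \eqref{sharp} is $q^3(q^3+1)(q^2-1)$. So equality holds for all such pairs. Conversely, assume that equality holds in \eqref{sharp}.

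\begin{enumerate}
\item \emph{The ramification filtration is \eqref{herm}.}\\
We are in the last case of section 4, with $a=1$, $r=n+1$, $\kappa=m-1$ and $tzP=S$. From $e=\kappa/(r\chi)$ and $S=e/n$, we get
$$e=\frac{n^2z\,(P+1)}{P-1},\qquad t=\frac{m(P+1)}{P-1}.$$
Separating the $p$-part of $e$ gives $|Q|=zP^2$ and $c=m^2(P+1)/(P-1)$.

Since $c$ divides $\kappa+r=m(P+1)$, the quotient $J:=(P-1)/m$ is an integer. It also divides $P+1=Jt$, so $J\leq2$. If $J=2$, then $P=2z-1$, which is not divisible by $p$. Hence $J=1$.

Put $q:=P=z$. Then $q=m+1\geq3$, $c=q^2-1$, $|Q|=q^3$, $t=q+1$ and $r=q^2-q+1$. Finally, $S=q^3+q^2$ forces $|I_i|=q$ for $2\leq i\leq q+1$.

\item \emph{The filtration determines the local extension.}\\
Choose a coordinate $T$ on $C/G$ for which the tame point is $0$ and the wild point is $\infty$. Let $L$ be the local extension of $k((1/T))$. Then $L^Q=k((1/U))$, with $U^{q^2-1}=T$.

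The extension $L^Z/L^Q$ is elementary abelian of degree $q^2$, with the single jump $1$. Its Artin-Schreier classes form a subgroup of $k\,U$ of order $q^2$, stable under $\mu_{q^2-1}$. After rescaling $T$, this subgroup is $\F_{q^2}U$. Thus $L^Z=k((1/X))$ with $X^{q^2}-X=U$, and $I/Z$ is the group of maps $X\mapsto\zeta X+y$, where $\zeta\in\F_{q^2}^*$ and $y\in\F_{q^2}$.

Represent the Artin-Schreier classes of $L/L^Z$ by polynomials in $\bigoplus_{p\nmid i}k\,X^i$. They form a group $E$ of order $q$, stable under $I/Z$, whose nonzero elements have degree $q+1$. An element of $I/Z$ which preserves the leading term of $f\in E$ must therefore fix its class.

Applied to $X\mapsto\zeta X$ with $\zeta\in\mu_{q+1}$, this shows that $E\subset k\,X^{q+1}$. Stability under all $\zeta$ then gives $E=\lambda\,\F_q\,X^{q+1}$ for some $\lambda\in k^*$. Applied to $X\mapsto X+1$, it shows that the class of $\lambda(X^q+X)$ is trivial, that is, $\lambda^q=-\lambda$. Substituting $W=-\lambda Y$ in $W^q-W=\lambda X^{q+1}$, we find that $L$ is given by
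$$Y^q+Y=X^{q+1},\qquad (X^{q^2}-X)^{q^2-1}=T.$$

\item \emph{Conclusion.}\\
The local extension at $0$ is the unique tame extension of degree $q^2-q+1$, and all the others are trivial. So the local extensions depend only on $q$. The same description applies to $(H_q,PGU_3(q))$, since equality holds for it. Hence $(C,G)$ is of Hermitian type, which completes the proof of Theorem \ref{main}. $\square$
\end{enumerate}

\section{Linear groups and Galois closures.}

The denominator of an action can be bounded without knowing the action.

\begin{corollary}\label{linear}
Let $G\subset\Aut_k(C)$, with $g\geq2$. If $G$ has a faithful representation of degree $d$ over a field of characteristic different from $p$, then
$$|G|\leq84\,d^3\,(g-1).$$
For every $p$, the exponent $3$ is optimal.
\end{corollary}

\noindent\textbf{Proof:} It suffices to show that $n\leq d$ at each wild point. We may assume that the field is algebraically closed. The irreducible representations of the $p$-group $Q$ then have the same degrees and kernels as over $\mathbb C$. By faithfulness and Lemma \ref{basic}.2, at least $m$ nontrivial characters of $Z$ occur in the given representation. Their eigenspaces are stable under $Q$, so each has dimension at least $P$, by Lemma \ref{basic}.3. Hence $d\geq mP=n$.

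For optimality, $PGU_3(q)$ acts faithfully on $H^1(H_q,\mathbb Q_\ell)$, of dimension $d=q(q-1)=n$, and equality in \eqref{sharp} gives $|G|>2d^3(g-1)$. $\square$

\begin{remark}
The corollary gives one linear bound for all subgroups of all the groups $GL_d(\F_{\ell^f})$ with $\ell\neq p$, whatever the power of $p$ dividing their order. If $G$ acts faithfully on an abelian subvariety of dimension $h$ of the Jacobian of $C$, its Tate module gives $|G|\leq672\,h^3(g-1)$. The case $h=g$ is Stichtenoth's quartic bound, up to the constant.
\end{remark}

The second assertion below extends to wild covers a theorem proved over $\mathbb C$ by Pakovich \cite{Pa}, who also derives it from a Hurwitz bound.

\begin{corollary}
Let $A:Y\to\p^1_k$ be a separable cover of degree $d$, with monodromy group $G$. Assume that its Galois closure $C$ has genus $g\geq2$.
\begin{enumerate}
\item Then $g\geq1+|G|/(84\,d^3)$.
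\item Let $B$ be a separable rational function of degree $N$ such that the curve $A(y)=B(w)$ is irreducible. Then the geometric genus of this curve is at least
$$\frac{N}{84\,d^3}-d+2.$$
\end{enumerate}
\end{corollary}

\noindent\textbf{Proof:} The first point is Corollary \ref{linear} for the permutation representation.

For the second, let $Y'$ be the smooth model of the curve. Let $C'$ be its Galois closure over the $w$-line, with group $G'\subset G$ and genus $g'$. The map $C'\to C$ is separable of degree $N|G'|/|G|$, so
$$\frac{2g'-2}{|G'|}\geq N\,\frac{2g-2}{|G|}\geq\frac N{42\,d^3}.$$
The invariants of a nontrivial subgroup of $G'$ in the permutation representation have codimension at least $1$. So, at each point of the $w$-line, the Artin conductor of this representation is at least $\sum_{i\geq0}(|G'_i|-1)/|G'_0|$. By the conductor-discriminant formula and the Hurwitz formula, summing over all points gives
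$$2g_{Y'}-2+2d\geq2+\frac{2g'-2}{|G'|}\geq2+\frac N{42\,d^3}.\qquad\square$$

\section{Back to big actions.}

Let $(C,G)$ be a big action with $g\geq2$. The group $G$ is the wild inertia group of a point, $G_2$ is a proper nontrivial subgroup of $G$, and $2g=\sum_{i\geq2}(|G_i|-1)$ (\cite{MR}, Prop.~2.2). Put $V:=G/G_2$ and let $i_0$ be the first lower jump greater than $1$. The classification in \cite{LM} and \cite{MR} rests on the relations
$$i_0=1+p^s,\qquad |V|\leq p^{2s},$$
which are obtained there from the automorphisms of Artin-Schreier curves. They are the case $\tau=i_0$ of Theorem \ref{local}.

To see this, note that $(i_0-1)(|G_2|-1)\leq2g<(1-1/p)\,|G|$, whence $i_0-1<|V|$. Write $i_0-1=\lambda p^s$ with $p\nmid\lambda$. The corresponding upper jump is $1+\lambda p^s/|V|$, with denominator $|V|/p^s$. After division by $|G_2|$, Theorem \ref{local} gives
$$(\lambda-1)\,|V|+\frac{|V|}{p^s}\leq\lambda p^s<|V|.$$
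So $\lambda=1$ and $|V|\leq p^{2s}$. Theorem \ref{local} supplies the corresponding constraint at every later jump of $G_2$, whether or not $G_2$ is abelian.

\end{document}
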